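\documentclass[aps,pre,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\begin{document}

\title{Persistent oscillations and clustering in the evolutionary minority game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Adaptive agents who compete to be in a minority need not settle into a steady
state. In the evolutionary minority game, simulations and simplified models
indicate that the winning probabilities oscillate when the prize-to-fine ratio
$R$ is small. We treat the full game, with uniformly redrawn genes, without
approximation. For {\it every} $0<R<1$, every score threshold and every initial
choice of genes, we prove that the winning probability of an extreme agent in a
large population keeps oscillating. Its mean distance from $\frac12$ is
asymptotically at least $\frac16$. For $R>1$ a randomly prepared population
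freezes, so the threshold is exactly $R=1$. We also derive an exact relation
between the oscillations and the density of central agents, and prove that the
population clusters whenever $R$ is small enough.
\end{abstract}

\maketitle

\section{Introduction}

Traders, commuters and foraging animals often gain by doing what most others do
not. When unsuccessful individuals revise their behavior, they change the
environment to which everyone else is adapting. A basic question is whether this
feedback ever comes to rest.

The minority game \cite{ChaZha} and its evolutionary version (EMG) \cite{John}
pose the question in a simple form. In each round of the EMG an odd number $N$
of agents choose between two rooms. A common record of past outcomes predicts
the winning room. Each agent follows the prediction with probability $p$, its
``gene'', and opposes it otherwise. Members of the minority receive $R$ points
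and the others lose one point. Scores start at zero. An agent whose score drops
strictly below $d\le0$ exits and is replaced by a newcomer with score zero. As
in \cite{HodNak,Rules}, the new gene is uniform on $[0,1]$.

For $R=1$ simulations show self-segregation toward $p=0$ and $p=1$ \cite{John}.
For smaller $R$, Hod and Nakar found clustering around $p=\frac12$
\cite{HodNak}. They went on to observe that the winning probabilities oscillate
in time, and explained the clustering with a toy model of two agents
\cite{NakHod}. This explanation was developed by studying random walks with a
prescribed periodic bias \cite{Hod,Survival}. Both effects depend on the rule
for choosing new genes \cite{Comment,Rules}.

The closest theory is that of Chen, Wang and Yuan \cite{Chen}. From a
three-group model, an adiabatic approximation and simulations, they located the
crossover to clustering at $N\sim[d/(1-R)]^2$. For $R>1$, Burgos, Ceva and
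Perazzo found a quenched phase in simulations and approximate calculations
\cite{Quench}. These works suggest that $R=1$ is the threshold in a large
population. To our knowledge, however, neither the persistence of the
oscillations nor the clustering has been proved for general initial genes.

In this paper we prove such statements for the full game. The oscillations
persist for all $0<R<1$, with amplitude bounds that do not depend on $d$, and
they stop for $R>1$. The toy-model explanation is replaced by an identity that
gives the density of central agents in terms of the swings of the mean gene. For
small $R$ we show that these swings are macroscopic and that clustering follows.
No stationarity, periodicity or separation of time scales is assumed. The only
outside results used are textbook theorems of probability \cite{Durrett} and
Hoeffding's inequality \cite{Hoeffding}.

\section{Persistence of the temporal oscillations}

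The steady-state theory of \cite{LoHuJo} assigns a constant winning probability
to each gene, whereas \cite{Hod,Survival} take a periodic one as input. Here it
is determined by the game. The memory serves only to label the rooms, and can be
dropped \cite{John,BurCev}. Put
\begin{equation}
D=-d,\qquad \epsilon=\frac{1-R}{2},\qquad \kappa=\frac{1+R}{2},\qquad x=2p-1 .
\end{equation}
In round $t=0,1,\dots$ agent $i$ plays $a_i=+1$ (follow) or $a_i=-1$ (oppose).
Given the past, the actions are independent with means $x_i$. With
$A_t=\sum_ia_i$, the winning action is $\sigma_t=-{\rm sgn}\,A_t$, and agent $i$
receives $\kappa\sigma_ta_i-\epsilon$.

Let ${\cal F}_t$ be the history up to the start of round $t$, including the
current genes, and let
\begin{equation}
\tau_t=\Prob(\sigma_t=+1\,|\,{\cal F}_t),\qquad m_t=\frac1N\sum_ix_i .
\end{equation}
An agent with $p=1$ wins with probability $\tau_t$, and one with $p=0$ wins with
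probability $1-\tau_t$. The latter is the quantity plotted in \cite{NakHod}. The
mean gene is $(1+m_t)/2$.

Angular brackets denote an average over the first $T$ rounds of a single run. We
write $X\gtrsim c$ if, for each $\delta>0$, $\Prob(X<c-\delta)\to0$ as $N$ and
$T$ tend to infinity. This must hold uniformly in the initial genes and for
{\it any} relation between $N$ and $T$.

\medskip\noindent{\bf Theorem 1.} {\it Fix $0<R<1$ and $d\le0$. The amplitude of
the oscillations satisfies
\begin{equation}\label{amp}
\big\langle|\tau_t-\tfrac12|\big\rangle\gtrsim\frac16,\qquad
\langle\tau_t^2\rangle-\langle\tau_t\rangle^2\gtrsim
\frac25\Big(\frac{R}{1+R}\Big)^3 .
\end{equation}
Their rate satisfies
\begin{equation}\label{freq}
\big\langle\one\{\sigma_{t+1}\ne\sigma_t\}\big\rangle\gtrsim\nu_0,\qquad
\big\langle|\tau_{t+1}-\tau_t|\big\rangle\gtrsim\frac{\nu_0^2}{25},\qquad
\nu_0=\frac{R(1-R)}{4(1+R)(D+1)} .
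\end{equation}
Moreover, $\langle|A_t|\rangle/\sqrt N\to\infty$ in probability.}

\medskip\noindent{\bf Theorem 2.} {\it Fix $R>1$ and $d\le0$, and let the
initial genes be independent and uniform. With probability tending to one as
$N\to\infty$, only finitely many agents are ever replaced. On this event
$\tau_t$ is eventually constant.}

\medskip
The mechanism behind Theorem 1 is as follows. For $R<1$ a finite fraction of the
agents is one loss away from exit. The two possible outcomes of a round remove
different agents, so they lead to macroscopically different values of $m_{t+1}$.
At most one of these values can be zero. A round with an uncertain outcome is
therefore followed, with a definite probability, by a round with a certain one.
The idea that each outcome kicks the mean gene appears in \cite{Chen}, where the
kick is replaced by an average value. The main task of a proof is to show that
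the supply of endangered agents never dries up. We do this in Steps 1--3, and
use it in Steps 4 and 5.

\medskip\noindent{\it Step 1: Limit states.}
At the start of round $t$, let $\rho_t$ be the empirical distribution of the
$x_i$, and let $b_t$ be the fraction of agents who have just entered. Call an
agent {\it endangered} if a loss would make it exit, and put
\begin{equation}
e_t=\frac1N\sum_{i\ {\rm endangered}}x_i^2,\qquad
\beta_t=\min(\tau_t,1-\tau_t),\qquad \chi_t=\frac{1+\sigma_t}{2}.
\end{equation}

We use the averaging construction of Krylov and Bogoliubov. Take a sequence of
games with $N,T\to\infty$ and arbitrary initial genes. In each game take an
event ${\cal E}$, such that
\begin{equation}\label{cond}
\Prob({\cal E})\min(N,T)\to\infty .
\end{equation}
The prize is either a fixed $R\in[0,1)$ or tends to zero along the sequence. In
the second case, which is needed in Sec.~III, we set $R=0$ in all limiting
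formulas. This is legitimate because the exit rule for agents of bounded age
eventually coincides with the rule for $R=0$.

Condition on ${\cal E}$, and move the origin of time to an independent uniform
point of $\{0,\dots,T-1\}$. The variables $(\sigma_t,\tau_t,b_t,e_t,\rho_t)$ lie
in a compact space. Along a subsequence they therefore converge in law to a
process indexed by $t\in\mathbb Z$, which we call a {\it limit state}. A unit
shift of the origin changes probabilities by at most $1/T$, so the law of a
limit state is shift invariant. Its individual paths may of course oscillate.

Let $f$ be a bounded continuous function of finitely many consecutive rounds. To
prove $\langle f\rangle\gtrsim c$, it suffices to prove $\E f\ge c$ in every
limit state. Indeed, if the claim failed we could take
${\cal E}=\{\langle f\rangle<c-\delta\}$, and would obtain a limit state with
$\E f\le c-\delta$.

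By (\ref{cond}), an error of mean square $O(1/N)$ or $O(1/T)$ remains negligible
after the conditioning. One such error is $A_t/N-m_t$. Another is the martingale
average $\langle g_t-\E(g_t|{\cal F}_t)\rangle$, for bounded
${\cal F}_{t+1}$-measurable $g_t$. In addition, Chebyshev's inequality gives
$\beta_tm_t^2\le1/N$. Every limit state therefore obeys
\begin{equation}\label{basic}
\sigma_tm_t=-|m_t|,\qquad \beta_tm_t=0,\qquad \E\chi_t=\E\tau_t,\qquad
\E|\chi_t-\tau_t|=2\,\E[\tau_t(1-\tau_t)]\le2\,\E\beta_t .
\end{equation}

\medskip\noindent{\it Step 2: Cohorts.}
As in \cite{Hod}, we view a score as a random walk with a time-dependent bias
and an absorbing boundary. Fix a sequence $\sigma$. Consider an agent of gene
$x$ who enters at round $u$ and wins each round $v$ independently with
probability $(1+\sigma_vx)/2$. Let $G_x(u,t)$ be the probability that it is
still present at the start of round $t$. A bar will denote the average over $x$
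uniform in $[-1,1]$.

In the finite game, give each newcomer on entry its gene and its whole sequence
of future actions. These data are independent and identically distributed, and
independent of the number of newcomers. Let $\phi$ be a bounded function of the
gene and the first $n$ actions. The sum of $\phi/N$ over the cohort entering at
round $u$ equals $b_u\E\phi$, up to an error of mean square $O(1/N)$. There are
only $2^n$ strings of $n$ outcomes, so we can apply this estimate to all of them
at once. It then holds for the string that actually occurs, even though that
string depends on the actions.

It follows that, in a limit state,
\begin{equation}
\omega_t^{(n)}(dx)=\rho_t(dx)-\sum_{t-n<u\le t}b_u\,G_x(u,t)\,\frac{dx}2
\end{equation}
is a nonnegative measure. It describes the agents of age at least $n$, among
whom we always count the original agents. As $n\to\infty$ it decreases to a
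measure $\omega_t$. An agent of age at least $n+1$ had age at least $n$ one
round earlier, so $\omega^{(n+1)}_{t+1}\le\omega_t^{(n)}$ and
$\omega_{t+1}\le\omega_t$. The last two measures have the same expected mass.
Hence $\omega_t=\omega$ is almost surely independent of $t$, and
\begin{equation}\label{decomp}
\rho_t(dx)=\sum_{u\le t}b_u\,G_x(u,t)\,\frac{dx}2+\omega(dx).
\end{equation}

Comparing the total masses at times $t$ and $t+1$ gives the first relation
below. The second holds because every exiting agent was endangered:
\begin{equation}\label{renew}
b_{t+1}=\sum_{u\le t}b_u\,\overline{G_x(u,t)-G_x(u,t+1)},\qquad
e_t\ge\sum_{u\le t}b_u\,\overline{x^2\,[G_x(u,t)-G_x(u,t+1)]}.
\end{equation}
Finally, let $J_n=\E[b_0\overline{G_x(0,n)}]$. This sequence is nonincreasing,
and $\sum_nJ_n\le1$ by (\ref{decomp}) and shift invariance. Therefore
\begin{equation}\label{flux}
nJ_n\to0 .
\end{equation}

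\medskip\noindent{\it Step 3: Replacement never stops.}
By the ergodic theorem, $s=\lim_n n^{-1}\sum_{t=0}^{n-1}\sigma_t$ exists. We
claim that almost surely
\begin{equation}\label{alive}
b_t>0\ \ \mbox{and}\ \ e_t>0\ \ \mbox{for all }t,\qquad
\kappa|s|\le\epsilon,\qquad
W\equiv\int(\kappa sx-\epsilon)\,\omega(dx)=0 .
\end{equation}

The quantity $W$ is the rate at which infinitely old agents gain points. We
first show that $\E W\ge0$. In the finite game, add up the payoffs received in
the first $T$ rounds by agents of age at least $n$. An agent joins this class
with a score of at most $n$, and no score is ever below $-D-1$. Each member thus
contributes at least $-(n+D+1)$. Divide by $NT$ and pass to the limit, in which
the bound for the $N$ original agents vanishes. By Step 2,
\begin{equation}
\E\int(\kappa\sigma_0x-\epsilon)\,\omega_0^{(n)}(dx)\ge-(n+D+1)J_n .
\end{equation}
Let $n\to\infty$ and use (\ref{flux}). Since $\omega$ is unchanged by shifts, we
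may replace $\sigma_0$ by $s$ under the expectation. This gives $\E W\ge0$.

Next we bound $W$ from above. On the event that all the $b_t$ vanish,
$\omega=\rho_t$ has mass one and $m_t$ is constant. Then $sm_0\le0$ by
(\ref{basic}), and so $W\le-\epsilon<0$.

On the complementary event we show that $\kappa|s|\le\epsilon$, which implies
$W\le0$. Suppose that $\kappa|s|>\epsilon$. Then $\kappa sx-\epsilon>0$ for an
open interval of genes in $(-1,1)$. For such a gene, the strong law of large
numbers shows that the score tends to $+\infty$ if the boundary is ignored. So
for some $n$ there is a positive probability that the score is nonnegative from
age $n$ onward. Turning the first $n$ results into wins only raises the score.
These wins have positive probability and are independent of the later results.
Hence $\overline{G_x(u,\infty)}>0$ for every $u$. But (\ref{flux}) gives
$b_u\overline{G_x(u,\infty)}=0$ almost surely, so every $b_u$ must vanish.

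The two bounds on $W$ show that $W=0$, that $\kappa|s|\le\epsilon$, and that
some $b_u$ is positive, all almost surely. By Poincar\'e recurrence, $b_u>0$ for
arbitrarily early times $u$.

An agent who wins $j$ times and then keeps losing exits after exactly
$n_j=j+\lfloor D+jR\rfloor+1$ rounds. This history has positive probability for
every $\sigma$ and every $|x|<1$. By (\ref{renew}), $b_u>0$ therefore implies
$b_{u+n_j}>0$. Because $R<1$, we have $n_{j+1}=n_j+1$ for some $j$, so every
large integer is a sum of numbers $n_j$. Thus $b_t>0$ for all $t$. Some term in
the first sum of (\ref{renew}) is then positive, and so is the corresponding
term in the second sum. This completes the proof of (\ref{alive}).

We record two consequences. First, $W=0$ and $\kappa|s|\le\epsilon$ give
\begin{equation}\label{old}
\omega=0,\quad\mbox{or else}\quad\kappa|s|=\epsilon\ \mbox{ and $\omega$ is
concentrated at }x={\rm sgn}\,s .
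\end{equation}
Second, the points must balance. An agent of gene $x$ entering at round $0$ has
mean lifespan $L_x$ and mean debt at exit $\Delta_x$, where
\begin{equation}\label{life}
L_x=\sum_{n\ge0}G_x(0,n),\qquad
\Delta_x=\sum_{n\ge0}(\epsilon-\kappa\sigma_nx)\,G_x(0,n)\in(D,D+1].
\end{equation}
The second formula holds whenever $L_x<\infty$. This is so for almost every $x$
when $b_0>0$, since $\sum_nJ_n\le1$. Let
$\Delta=\E[b_0\overline{\Delta_x}]/\E b_0$ be the mean debt of all exiting
agents. Integrate $\epsilon-\kappa\sigma_0x$ against (\ref{decomp}) at $t=0$ and
take expectations. Using (\ref{basic}), $W=0$ and shift invariance, we find
\begin{equation}\label{balance}
\Delta\,\E b_0=\epsilon+\kappa\,\E|m_0|,\qquad D<\Delta\le D+1 .
\end{equation}

\medskip\noindent{\it Step 4: The kick.}
In the finite game, an endangered agent exits when $(1-\sigma_ta_i)/2=1$. Hence
\begin{equation}
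m_{t+1}=c_t+\tfrac12\sigma_te_t+r_t,\qquad
c_t=m_t-\frac1{2N}\sum_{i\ {\rm endangered}}x_i ,
\end{equation}
where
\begin{equation}
r_t=\frac{\sigma_t}{2N}\sum_{i\ {\rm endangered}}x_i(a_i-x_i)
+\frac1N\sum_{\rm newcomers}x
\end{equation}
has mean square $O(1/N)$. Both $c_t$ and $e_t$ are known at the start of the
round. Set ${\rm sgn}\,0=1$. The event $\sigma_t={\rm sgn}\,c_t$ has conditional
probability at least $\beta_t$, and on it $|m_{t+1}|\ge e_t/2-|r_t|$. For
$j=0,1$ and $\delta>0$ we thus have, up to negligible errors,
\begin{equation}
\big\langle\beta_t^j\,\one\{|m_{t+1}|\ge e_t/2-\delta\}\big\rangle
\ge\langle\beta_t^{j+1}\rangle .
\end{equation}
The function on the left is upper semicontinuous, so the inequality passes to
the limit state. Let $\delta\to0$. Since $e_0>0$, and since $m_1\ne0$ forces
$\beta_1=0$, we obtain
\begin{equation}\label{kick}
\E\big[\beta_0^j\,\one\{\beta_1=0\}\big]\ \ge\
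\E\big[\beta_0^j\,\one\{m_1\ne0\}\big]\ \ge\ \E\beta_0^{j+1},\qquad j=0,1 .
\end{equation}

\medskip\noindent{\it Step 5: Proof of Theorem 1.}
Let $q=\Prob(\beta_0=0)$ be the probability that the outcome of a round is
certain. Equation (\ref{kick}) gives $\E\beta_0\le q$, while
$\beta_0\le\frac12$ gives $\E\beta_0\le(1-q)/2$. Hence $\E\beta_0\le\frac13$,
and $\E|\tau_0-\frac12|=\frac12-\E\beta_0\ge\frac16$.

Let $V$ be the variance of $\tau_0$, and let $y=\min(\E\tau_0,1-\E\tau_0)$.
Since $2\E\tau_0-1=\E s$, Eq.~(\ref{alive}) gives $y\ge R/(1+R)$. The certain
rounds alone show that $V\ge qy^2$. Also
$V=y(1-y)-\E[\tau_0(1-\tau_0)]\ge y(1-y)-q$. Eliminating $q$,
\begin{equation}
V\ge\frac{y^3(1-y)}{1+y^2}\ge\frac25\,y^3 .
\end{equation}
For each constant $z\in[0,1]$ we have $\E(\tau_0-z)^2\ge V$, so the second bound
in (\ref{amp}) holds for $\langle(\tau_t-z)^2\rangle$. Minimizing over finite
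grids of $z$, of arbitrarily small spacing, completes the proof of (\ref{amp}).

To count reversals, consider a walk with independent steps equal to $R$ with
probability $p$ and to $-1$ otherwise. Suppose its drift $\mu=p(1+R)-1$ is
positive. The minimum of the walk over all times $\ge n$ grows with $n$ at
asymptotic rate $\mu$. It increases by at most $R$ per step, and only when the
walk never again falls below its value at time $n$. By the ergodic theorem, the
walk therefore stays nonnegative with probability at least $\mu/R$. Averaging
over $p$ gives $\overline{G_x(u,t)}\ge R/[2(1+R)]$ whenever
$\sigma_u=\dots=\sigma_{t-1}$.

By (\ref{decomp}), the sum of the $b_u$ over a run of equal outcomes is then at
most $2(1+R)/R$. Let $\nu=\Prob(\sigma_1\ne\sigma_0)$. The mean number of runs
in $n$ rounds is at most $1+n\nu$. Letting $n\to\infty$ and using
(\ref{balance}),
\begin{equation}
\nu\ge\frac{R}{2(1+R)}\,\E b_0\ge\frac{R}{2(1+R)}\,\frac{\epsilon}{D+1}=\nu_0 .
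\end{equation}
Let $Q=\E|\tau_1-\tau_0|$. If $\beta_1=0$ then $|\tau_1-\tau_0|\ge\beta_0$, so
(\ref{kick}) with $j=1$ gives $Q\ge(\E\beta_0)^2$. The triangle inequality and
(\ref{basic}) now give
\begin{equation}
\nu=\E|\chi_1-\chi_0|\le4\,\E\beta_0+Q\le5\sqrt Q .
\end{equation}
This proves (\ref{freq}).

Finally, suppose that $\langle|A_t|\rangle\le K\sqrt N$ on events ${\cal E}$ of
probability bounded away from zero. After conditioning, $\sqrt N|m_t|$ has
bounded mean at the random origin. The limit state thus has $m_t=0$, and
(\ref{kick}) gives $\E\beta_0=0$. On the other hand, the Berry--Esseen theorem
gives
\begin{equation}
\tau_t=\Phi\big(-m_t\sqrt{N/v_t}\,\big)+O\big((Nv_t)^{-1/2}\big),\qquad
v_t=\int(1-x^2)\,\rho_t(dx),
\end{equation}
where $\Phi$ is the normal distribution function. In the limit state
$v_0\ge\frac23b_0>0$. The argument of $\Phi$ is therefore bounded in
probability, and $\E\beta_0>0$. This contradiction finishes the proof.
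\hfill$\square$

\medskip\noindent{\it Proof of Theorem 2.}
Here we work in the finite game. Let $\gamma=(R-1)/(R+1)$, and call an agent
{\it cautious} if $|x|\le\gamma/4$. As in \cite{LoHuJo}, we separate an agent's
action from the sum $A'$ of all the others. Since $A'$ is even,
\begin{equation}
\E(\sigma_ta_i|{\cal F}_t)=-x_i\,\E\big(\one\{A'\neq0\}\,{\rm sgn}\,A'\,
\big|{\cal F}_t\big)-\Prob(A'=0|{\cal F}_t).
\end{equation}
By the Berry--Esseen theorem, there is a number $n_0=n_0(\gamma)$ such that the
last probability is at most $\gamma/4$ whenever $n_0$ or more cautious agents
are present. Let $\zeta$ be the first round that starts with fewer than $n_0$ of
them.

Before $\zeta$, each cautious agent wins with conditional probability at least
$w=\frac12-\frac\gamma4$. The corresponding mean payoff is $\kappa\gamma/2>0$,
so $we^{-\theta R}+(1-w)e^{\theta}\le1$ for some $\theta>0$. If $S$ is the
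agent's score, $e^{-\theta S}$ is a supermartingale until its exit or $\zeta$. A
cautious agent with score $S$ thus exits before $\zeta$ with probability at most
$e^{-\theta S}$.

Fix $n$. For each of the $2^n$ strings of actions, the number of original
cautious agents whose predrawn actions begin with that string tends to infinity
in probability. With probability tending to one, we can therefore select $2n_0$
cautious agents who win all of the first $n$ rounds. For $\zeta$ to be finite,
at least $n_0$ of them must exit before $\zeta$. By Markov's inequality this has
probability at most $2e^{-\theta nR}$. As $n$ is arbitrary,
$\Prob(\zeta<\infty)\to0$.

A newcomer may be cautious, win its first round, and then survive. Whatever the
past, it thus avoids exit before $\zeta$ with probability at least
$\frac\gamma4w(1-e^{-\theta R})$. Each of the $N$ places therefore changes hands
only finitely often before $\zeta$, almost surely. \hfill$\square$

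\section{Implications for the gene distribution}

The toy model of \cite{NakHod} compares an agent who alternately wins and loses
with one whose winning probability is constant. In \cite{Chen} the advantage of
central agents is attributed to the losses that fluctuations of the mean gene
inflict on the others. Limit states make this second idea exact. We use the fact
that the abundance of a gene is proportional to its lifespan
\cite{John,LoHuJo}. Let $P(p)$ be the density on $0<p<1$ of the averaged gene
distribution $\E\rho_0$. A uniform population has $P=1$.

\medskip\noindent{\bf Theorem 3.} {\it In every limit state with $0\le R<1$, the
density $P$ is continuous at $\frac12$, and
\begin{equation}\label{sum}
P(\tfrac12)=\frac{\Delta_0}{\Delta}
\left[1+\frac{1+R}{1-R}\,\E|m_0|\right].
\end{equation}
Here $\Delta_0$ is the mean debt at exit of an agent who tosses a fair coin, and
$\Delta$ is that of all agents. Both lie in $(D,D+1]$, and they are equal when
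$R=0$.}

\medskip\noindent{\it Proof.} By (\ref{old}), $\omega$ has no mass in $(-1,1)$.
Equation (\ref{decomp}) then gives
\begin{equation}\label{dens}
P(p)=\E[b_0L_x],\qquad x=2p-1 .
\end{equation}
For $|x|\le\epsilon/(2\kappa)$, the mean payoff in each round is at most
$-\epsilon/2$. By Hoeffding's inequality, $G_x(0,n)$ decays exponentially in
$n$, uniformly in such $x$ and in $\sigma$. Each $G_x(0,n)$ is a polynomial in
$x$, so $P$ is continuous at $\frac12$. At $x=0$ the walk does not depend on
$\sigma$, and (\ref{life}) gives $L_0=\Delta_0/\epsilon$. Substituting
(\ref{balance}) yields (\ref{sum}). For $R=0$ every debt equals
$\lfloor D\rfloor+1$. \hfill$\square$

\medskip
For $d<0$ the theorem has two immediate consequences. First,
$P(\frac12)>D/(D+1)$ for all $R<1$. For the commonly used value $d=-4$, the
central density thus exceeds $0.8$, and any deeper depletion of the center at
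fixed $R<1$ is an effect of finite size or finite time. Second, the center is
overpopulated, $P(\frac12)>1$, as soon as $\E|m_0|\ge(1-R)/[(1+R)D]$.

To prove clustering outright, we need a lower bound on $\E|m_0|$. Theorem 1 does
not supply one, because $\tau_t$ is already close to $0$ or $1$ when
$|m_t|\gg N^{-1/2}$. For small $R$ a maximum principle closes the gap.

\medskip\noindent{\bf Theorem 4.} {\it For every $d\le0$ there are positive
constants $R_0$, $c$ and $\eta<1$ such that, for each $0\le R\le R_0$,
\begin{equation}\label{cluster}
\langle\max(m_t,0)\rangle\gtrsim c,\qquad
\langle\max(-m_t,0)\rangle\gtrsim c,\qquad
\big\langle\rho_t([-\eta,\eta])\big\rangle\gtrsim(1+c)\,\eta .
\end{equation}}

The mean gene thus makes macroscopic swings to both sides of $\frac12$. A
central interval of genes, which would hold a fraction $\eta$ of a uniform
population, holds strictly more.

\medskip\noindent{\it Proof.} Consider first any limit state with $R=0$, and put
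$k=\lfloor D\rfloor$. An agent is then present as long as it has lost at most
$k$ times. Define the cumulative outcome $h$ by $h_0=0$ and
$h_{t+1}-h_t=\sigma_t$.

{\it (i) The sign of a cohort.} The cohort entering at round $u$ contributes
$b_u\overline{xG_x(u,t)}$ to $m_t$. Suppose that $j=h_t-h_u\ge0$. Pair each
round in $[u,t)$ that has $\sigma=-1$ with one that has $\sigma=+1$. The number
of losses in the paired rounds has the same law for $x$ and $-x$. In each of the
$j$ remaining rounds the loss probability is $(1-x)/2$. Hence $G_x\ge G_{-x}$
for $x>0$, and the contribution is nonnegative.

The inequality is strict for $0<x<1$ if $j\ge1$ and $t-u\ge k+1$. Indeed, the
paired rounds produce exactly $i=\min(k,t-u-j)$ losses with positive
probability. Since $0\le k-i<j$, survival then depends on the remaining rounds.
There are only finitely many outcome strings of length $k+1$ or $k+2$. So there
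is a constant $\varphi=\varphi(k)>0$ such that
\begin{equation}\label{phi}
\overline{xG_x(u,t)}\ge\varphi\qquad\mbox{if }h_t>h_u\mbox{ and }
t-u\in\{k+1,k+2\}.
\end{equation}

{\it (ii) There are no infinitely old agents.} If $\omega\ne0$, then (\ref{old})
gives $|s|=1$, say $s=1$. On this event $\sigma_t=+1$ for all $t$ almost surely,
and $\omega$ sits at $x=1$. By (i), $m_t>0$, which contradicts (\ref{basic}).
Hence $\omega=0$.

{\it (iii) The birth rate is bounded below.} In each round a fraction
$(1+|m_t|)/2$ of the agents loses. In $2k+2$ consecutive rounds there are
therefore at least $k+1$ losses per capita. The agents present at the end
account for at most $k$ of them, and each exiting agent has lost $k+1$ times. So
any $2k+2$ consecutive values of $b_u$ add up to at least $1/(k+1)$.

Given $t$, we can thus choose $\ell\in[k+1,3k+2]$ with
$b_{t-\ell}\ge1/[2(k+1)^2]$. The history consisting of $\ell-k-1$ wins followed
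by $k+1$ losses leads to exit after exactly $\ell$ rounds. Its averaged
probability is, for some $i$,
\begin{equation}
\int_0^1p^i(1-p)^{\ell-i}\,dp=\frac{1}{(\ell+1)\binom{\ell}{i}}\ge4^{-\ell}.
\end{equation}
By (\ref{renew}), $b_t\ge b_*\equiv4^{-(3k+2)}/[2(k+1)^2]$ for all $t$.

{\it (iv) A maximum principle.} Choose $n=n(k)\ge k+2$ so large that
$\lceil n/2\rceil$ fair coins show at most $k$ heads with probability at most
$b_*\varphi/2$. Call $t$ a {\it crest} if $h_t\ge h_u$ for all $t-n\le u\le t$.

At a crest, every cohort of age at most $n$ contributes a nonnegative amount to
$m_t$. One of the ages $k+1$ and $k+2$ is odd, and for that age $h_t>h_u$. By
(\ref{phi}), this cohort contributes at least $b_*\varphi$. Older agents
contribute negatively only if $x<0$. Such agents have survived the last $n$
rounds. At least half of these rounds had $\sigma=+1$, and in each of those the
loss probability exceeded $\frac12$. The mass of these agents was at most one at
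time $t-n$, so it is now at most $b_*\varphi/2$. Therefore
\begin{equation}\label{crest}
m_t\ge b_*\varphi/2\quad\mbox{and}\quad\sigma_t=-1\qquad\mbox{at every crest.}
\end{equation}

It follows that $H_t=\max_{t-n\le u\le t}h_u$ never increases. By the symmetric
argument, the corresponding minimum never decreases. Their difference is bounded
and nonincreasing, and its law does not depend on $t$. It is therefore constant,
and so is $H_t$. Any $n+1$ consecutive times then include one at which $h$ takes
this constant value, and that time is a crest. By (\ref{crest}) and its mirror
image,
\begin{equation}\label{swing}
\E\max(\pm m_0,0)\ge c_1\equiv\frac{b_*\varphi}{2(n+1)} .
\end{equation}

{\it (v) Clustering.} For $R=0$, Eq.~(\ref{life}) gives $L_x\ge2(k+1)/(1+|x|)$.
Together with (\ref{balance}), (\ref{dens}) and (\ref{swing}), this gives
$P(p)\ge(1+2c_1)/(1+|x|)$. Take $\eta=2c_1/3$. Since $c_1\le\frac12$,
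\begin{equation}\label{window}
\E\rho_0([-\eta,\eta])\ge(1+c_1)\,\eta .
\end{equation}
Limit states have no atoms at $\pm\eta$, so the mass of this interval passes to
the limit.

Now set $c=c_1/2$. If no $R_0$ had the stated property, one of the bounds
(\ref{cluster}) would fail for a sequence of prizes tending to zero. For each
such prize, the event of failure has probability bounded away from zero for
arbitrarily large $N$ and $T$. We can therefore choose one game for each prize
so that these events satisfy (\ref{cond}). The resulting limit state has $R=0$
and violates (\ref{swing}) or (\ref{window}). \hfill$\square$

\medskip
In the simulations of \cite{Comment} the clustering fades as $R\to0$. The
constants $c$ and $\eta$ in Theorem 4 do not depend on $R$, so this does not
happen in a large population with uniformly redrawn genes.

\section{Summary and discussion}

We have analyzed the full EMG with a fixed threshold, uniformly redrawn genes
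and many agents. The conclusions are the following.

(1) The threshold for persistent oscillations is $R=1$, whatever the value of
$d$. For $0<R<1$ they occur from every initial choice of genes. For $R>1$ a
randomly prepared population freezes with probability tending to one.

(2) The amplitude does not fade as $R$ approaches $1$ from below, provided the
limit of many agents and long times is taken first. The lower bound (\ref{amp})
on the temporal variance tends to $1/20$. Throughout $0<R<1$, an observer who
knows the genes can predict the winning room in asymptotically at least two
rounds out of three.

(3) For every $0<R<1$, the imbalance between the rooms exceeds that of
coin-tossing agents by an unbounded factor. The poor efficiency seen for small
$R$ in \cite{HodNak} thus extends up to $R=1$ in large populations.

(4) The density of central agents is tied to the swings of the mean gene by the
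exact relation (\ref{sum}). For every $d$ and all sufficiently small $R$, the
swings are macroscopic and the population clusters.

Some questions are not settled here. We have bounded the size and the rate of
the oscillations, but we have not shown that they are periodic. The constants
are not claimed to be optimal: the simulations of \cite{NakHod} at $R=0.8$
suggest that $\frac16$ can be replaced by $\frac12$. The proofs give no rate of
convergence in $N$ and no explicit value of $R_0$, and they do not cover $R=1$
itself. Finally, the results of \cite{Chen} suggest that $P(\frac12)>1$ for all
$R<1$. By (\ref{sum}), proving this amounts to showing that the swings of the
mean gene always outweigh the difference between the two debts $\Delta$ and
$\Delta_0$.

\end{document}
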